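\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cl}[1]{\langle #1\rangle}

\title[Families of $k$-sets with the fewest unions]{On uniqueness and stability of the families of $k$-sets with the fewest unions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05D05}
\keywords{Union-closed families, max-lex order, extremal families, shadows, Hilbert functions}

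\begin{document}
\begin{abstract}
Leck, Roberts, and Simpson conjectured that, among families of $N$ distinct $k$-sets, the initial segment of the max-lex order generates the fewest unions of size at least $n$. We determine exactly when this segment is the only minimizer. The answer is governed by the number $d$ of integers strictly between the two largest elements of the next set in the order. When $d\ge2$, we also show that the next best family generates between $2^{d-3}$ and $2^d-1$ more unions in all.

Both results rest on an inequality that contains the whole conjecture. It counts unions by their height and their number of covers simultaneously, and it holds for every antichain of flats of rank at most $k$ in a representable matroid.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cA$ be a finite family of finite sets, which we call \emph{generators}. We write $\cl{\cA}$ for its union-closure and call the members of $\cl{\cA}$ \emph{unions}; each union uses at least one generator. Those of size at least $n$ form the family $\cl{\cA}_{\ge n}$. We consider two questions. How small can $\cl{\cA}_{\ge n}$ be when $\cA$ consists of $N$ distinct $k$-sets, and for which $\cA$ is it smallest?

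\begin{definition}
List the $k$-subsets of $\mathbb N=\{1,2,\ldots\}$ by increasing largest element, breaking ties lexicographically. This is the \emph{max-lex order}. Its first $N$ members form the family $\cF_k(N)$. Put $U_k(N,n)=|\cl{\cF_k(N)}_{\ge n}|$, and let $\sigma_k(N)$ be the least $M$ with $N\le\binom Mk$.
\end{definition}

Roberts \cite{Roberts} conjectured that $\cF_k(N)$ has the smallest closure. Leck, Roberts, and Simpson \cite[Conjecture~6]{LRS} extended this to nonnegative weights that are nondecreasing in the size of a union. Such weights are nonnegative combinations of threshold weights, so their conjecture may be stated as follows.

\begin{conjecture}[Leck--Roberts--Simpson]
If $\cA$ consists of $N$ distinct $k$-sets and $n\ge k$, then $|\cl{\cA}_{\ge n}|\ge U_k(N,n)$.
\end{conjecture}

The case $k=2$ is settled in \cite{LRS}. Ran{\dj}elovi\'c \cite{Randjelovic} proved the case $n=k$ for $N=\binom mk$ and some nearby values, when $m$ is large in terms of $k$. For $n=k$, his arguments also show that the minimizer is unique at these binomial values and when $k=2$. Jafari \cite{Jafari} studied general cutoffs according to the \emph{strip} $a=\sigma_k(N)-n$. He proved the conjecture for $a=1$, for $a=2$ when $k=3$, and for $k\ge3$, $a\ge2$ when $n>\frac52k^2a$. For large $k$ he lowered the last threshold to order $k^2a/\log k$, and he obtained further cases on a ground set of size $\sigma_k(N)$.

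We prove the conjecture for all parameters, in a more general form, and use the proof to study the second question. We keep the notation of \cite{Jafari}. In particular, $[m]=\{1,\ldots,m\}$, and $\binom ab=0$ unless $0\le b\le a$. Two families are \emph{isomorphic} if they differ by a relabelling of points.

\subsection{The minimizers}

A family of $N$ $k$-sets is a \emph{minimizer at cutoff $n$} if it has exactly $U_k(N,n)$ unions of size at least $n$. The cutoffs $k$ and $k+1$ have the same minimizers. Some parameters are degenerate. For $k=1$ all families are isomorphic. For $n>\sigma_k(N)$ the minimizers are the families on fewer than $n$ points. For $N\le k$ and $n=k+1$ they are the families in which all pairs of distinct members have the same union. The next theorem covers all other parameters.

For $k\ge2$, let $a_1<\cdots<a_k$ be the elements of the $(N+1)$-th set in max-lex order, and put
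\[
 d_k(N)=a_k-a_{k-1}-1 .
\]

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $N>k\ge2$, $M=\sigma_k(N)$, and $k<n\le M$. Every family $\cA$ of $N$ distinct $k$-sets satisfies $|\cl{\cA}_{\ge n}|\ge U_k(N,n)$. Up to isomorphism, $\cF_k(N)$ is the only minimizer at cutoff $n$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $d_k(N)\ge\max\{n-k,2\}$;
\item[(ii)] $N=\binom Mk-1$;
\item[(iii)] $N=\binom Mk-k$ and $n=k+1$.
\end{enumerate}
\end{theorem}

For $N=\binom mk$ we have $d_k(N)=m-k+1$. Hence, for all $m>k$, the complete family is the only minimizer at each cutoff up to $m$. For triples with $10\le N\le20$, the family with smallest closure is unique precisely when $N\in\{10,11,14,17,19,20\}$.

The corresponding criterion for the Kruskal--Katona theorem is due to F\"uredi and Griggs \cite{FG} and M\"ors \cite{Mors}. We use their result once the family is known to contain all $k$-subsets of a suitable set. Section~\ref{sec:tight} finds that set, and Section~\ref{sec:final} treats the two exceptional values and constructs the other minimizers.

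\subsection{The next best family}

When $d_k(N)$ is large, no other family comes close to the minimum.

\begin{theorem}[Stability]\label{thm:gap}
Let $k\ge2$ and $d=d_k(N)\ge2$. Among families $\cA$ of $N$ distinct $k$-sets not isomorphic to $\cF_k(N)$, the least value of
\[
 |\cl{\cA}|-|\cl{\cF_k(N)}|
\]
lies between $2^{d-3}$ and $2^d-1$.
\end{theorem}

Thus the gap at $N=\binom mk$ has order $2^{m-k}$, uniformly in $m$ and $k$.

\subsection{Linear antichains}

The inequality behind these theorems does not require the generators to be small.

\begin{definition}
An antichain $\cA$ is \emph{$k$-linear} if, over some field $\mathbb F$, there are nonzero vectors $p_A\in\mathbb F^{k+1}$, one for each generator, and linear forms $\ell_x$, one for each point, such that $\ell_x(p_A)=0$ exactly when $x\in A$.
\end{definition}

Every antichain of subsets of $\mathbb N$ of size at most $k$ is $k$-linear. Identify $\mathbb Q^{k+1}$ with the polynomials of degree at most $k$, and take
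\begin{equation}\label{eq:standard}
 p_A=\prod_{x\in A}(X-x),\qquad \ell_x(p)=p(x).
\end{equation}
More generally, every antichain of flats of rank at most $k$ in a representable matroid is $k$-linear. Over an infinite field, send the representing vectors to forms on $\mathbb F^{k+1}$ by a generic linear map, and let $p_A$ be a generic common zero of the forms indexed by $A$. For example, any family of lines spanned by a finite planar point set is $2$-linear.

The \emph{height} of a union $W$ is the largest $p$ for which there is a chain $W_0\subsetneq\cdots\subsetneq W_p=W$ of unions. A \emph{cover} of $W$ is a minimal union properly containing it. Let $E_{p,s}(\cA)$ count the unions of height at least $p$ with at least $s$ covers.

\begin{theorem}[Heights and covers]\label{thm:linear}
Let $N,k\ge1$, and let $\cA$ be a $k$-linear antichain with $N$ members. Then
\[
 E_{p,s}(\cA)\ge E_{p,s}(\cF_k(N))\qquad\text{for all }p,s\ge0 .
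\]
\end{theorem}

A union of $k$-sets of height $p$ has at least $k+p$ points, with equality in the max-lex closure. The case $s=0$ for $k$-sets therefore gives the Leck--Roberts--Simpson conjecture. Taking $p=0$ and summing over $s\ge1$ shows that $\cF_k(N)$ also minimizes the number of edges in the Hasse diagram of the closure.

To prove Theorem~\ref{thm:linear}, we label each union by a smallest set that avoids it and meets every generator not contained in it. These labels form a simplicial complex. The label of a generator $A$ gives a product of linear forms vanishing at all the vectors except $p_A$, and Macaulay's theorem then forces many labels to be large. Sections~\ref{sec:shadows} and~\ref{sec:profiles} provide the shadow inequalities, Section~\ref{sec:keys} constructs the complex, and Section~\ref{sec:bound} counts its faces.

Several ingredients come from earlier work. Pairing each set with a transversal of the others is the set-pair method of Bollob\'as \cite{Bollobas}, as used by F\"uredi and Tuza \cite{FT}. It is also related to the certificates of \cite[Section~2]{Jafari}. The representation \eqref{eq:standard} underlies Blokhuis's proof by resultants \cite{Blokhuis}, and the choice of labels imitates standard monomials, as in \cite{ARS}. The idea of extracting a shadow bound from linear relations among the generators appears in \cite[Section~4]{Jafari}, through the Bj\"orner--Kalai inequality.

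\section{Shadows and runs}\label{sec:shadows}

We collect what is needed about the colex order, and then prove two lemmas that compare shadows on different levels.

Order all finite subsets of $\mathbb N$ by declaring $F<G$ when $\max(F\triangle G)\in G$. Let $\cI_j(a)$ consist of the first $a$ sets of size $j$. The \emph{shadow} $\partial\mathcal H$ consists of the sets obtained by deleting one point from a member of $\mathcal H$. The shadow of $\cI_j(a)$ is an initial segment; let $\partial_j(a)$ be its size, and put $\partial_0=0$. The Kruskal--Katona theorem \cite{Katona,Kruskal} states that the shadow of any $a$ sets of size $j$ has at least $\partial_j(a)$ members. If $a=\sum_i\binom{a_i}i$ is the $j$-binomial decomposition, then $\partial_j(a)=\sum_i\binom{a_i}{i-1}$. In particular,
\begin{equation}\label{eq:cone}
 \partial_j\left(\binom mj+u\right)=\binom m{j-1}+\partial_{j-1}(u)
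 \qquad\left(1\le j\le m,\ 0\le u\le\binom m{j-1}\right).
\end{equation}

Call $a$ a \emph{$j$-jump} if $\partial_j(a+1)>\partial_j(a)$, or equivalently if its $j$-binomial decomposition has fewer than $j$ terms. We use the theorem of F\"uredi--Griggs and M\"ors \cite{FG,Mors} in the following form; see also \cite[Theorem~2]{SV}. \emph{If $a$ is a $j$-jump, every family of $a$ $j$-sets with shadow of size $\partial_j(a)$ is isomorphic to $\cI_j(a)$.}

\subsection{The next set in colex order}

Given $q\ge1$ and $R\ge0$, put $R_0=R$ and $R_{i+1}=\partial_{q-i}(R_i)$, with $R_i=0$ for $i>q$. Write the $(R+1)$-th $q$-set as $[d]\cup B$, where all elements of $B$ exceed $d+1$. We call $d$ the \emph{run} of $R$ at level $q$.

A set $F<B$ of size at most $q$ lies in an earlier $q$-set: enlarge it using points below $\max(F\triangle B)$. The sets from $B$ to $[d]\cup B$ are the sets $D\cup B$ with $D\subseteq[d]$, and these lie in no earlier $q$-set. This gives three facts.
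\begin{enumerate}
\item[(C1)] The subsets of members of $\cI_q(R)$ form an initial segment of the sets of size at most $q$. The next $2^d$ sets are the sets $D\cup B$.
\item[(C2)] Replacing $R$ by $R+1$ increases $R_i$ by $\binom di$.
\item[(C3)] For $i\le d$, the $(R_i+1)$-th set of size $q-i$ is $[d-i]\cup B$. So $R_i$ has run $d-i$, and it is a $(q-i)$-jump when $i<d$.
\end{enumerate}
When $d\ge2$, we may extend the segment in (C1) by the sets $D\cup B$ with $D\subseteq[d-1]$. The number of sets of size $q-i$ then becomes
\[
 R_i^+=R_i+\binom{d-1}{i-1},
\]
and $R_{i+1}^+=\partial_{q-i}(R_i^+)$ for $1\le i\le q$.

\subsection{Moving sets between levels}

For $r\ge1$, let $\kappa_r(a)=\max\{b:\partial_{r+1}(b)\le a\}$. This counts the $(r+1)$-sets all of whose $r$-subsets lie in $\cI_r(a)$. Complementation in $[r+j]$ reverses the colex order, so for $j\ge1$,
\begin{equation}\label{eq:dual}
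 \partial_j\left(\binom{r+j}j-a\right)=\binom{r+j}{j-1}-\kappa_r(a)
 \qquad\left(0\le a\le\binom{r+j}j\right).
\end{equation}
The following additivity properties are classical; see \cite[Chapter~8]{Engel}. We include a proof because strictness will matter.

\begin{lemma}\label{lem:transfer}
Let $1\le i\le j$ and $a,b\ge0$.
\begin{enumerate}
\item[(i)] We have $\partial_i(a+b)\le\partial_i(a)+\partial_j(b)$, strictly if $a,b>0$.
\item[(ii)] Let $r\ge1$, $a\le\binom{r+i}i$, $b\le\binom{r+j}j$, and $x=\min\{b,\binom{r+i}i-a\}$. Then
\[
 \partial_i(a+x)+\partial_j(b-x)\le\partial_i(a)+\partial_j(b).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) with $i=j$ and $a,b>0$, glue copies of $\cI_i(a)$ and $\cI_i(b)$ along one member of their shadows. It remains to show $\partial_j(b)\le\partial_{j+1}(b)$. We induct on $j+b$, the cases $j=1$ and $b=0$ being clear. Suppose that $b_1$ members of $\cI_{j+1}(b)$ contain $1$ and $b_0$ do not. Then $b_0<b$, $\partial_{j+1}(b_0)\le b_1$, and $\partial_{j+1}(b)\ge b_1+\partial_j(b_1)$. By induction, $\partial_j(b_0)\le b_1$. Take $\cI_j(b_0)$ together with the members of $\cI_{j-1}(b_1)$, the latter enlarged by a common new point. The shadow has size $b_1+\partial_{j-1}(b_1)\le b_1+\partial_j(b_1)$, as required.

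In (ii), the case $x=b$ is (i). Otherwise put $e=\binom{r+j}j-b$. By \eqref{eq:dual}, the assertion reads $\kappa_r(x)\le\kappa_r(e+x)-\kappa_r(e)$. This follows from (i) and the definition of $\kappa_r$.
\end{proof}

The next lemma uses the Clements--Lindstr\"om theorem \cite{CL}. For $l\ge1$, consider the monomials $x_0^{q-|F|}x_F$ of degree $q$, where $x_F=\prod_{i\in F}x_i$ and the exponent of $x_0$ is at most $l$. Order them by the colex order of $F$. The theorem states that, among families of $a$ such monomials, the first $a$ have the fewest divisors of degree $q-1$. Call this number $\mu_l(a)$, and note that $\mu_1=\partial_q$.

\begin{lemma}\label{lem:CL}
Let $(\rho_i)$ be $(R_i)$ or $(R_i^+)$. Then $\partial_q(\rho_0+\rho_1)=\rho_1+\rho_2$. Let $1\le r\le q$, and let $u_0,\ldots,u_r$ be nonnegative integers with $u_1=0$, with $u_i\le\rho_i$ for $i\ge2$, and with $\sum_{i=0}^ru_i\ge\sum_{i=0}^r\rho_i$. Then
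\[
 \sum_{i=0}^r\partial_{q-i}(u_i)\ge\sum_{i=1}^{r+1}\rho_i .
\]
This is strict if $(\rho_i)=(R_i)$, $d\ge1$, and $\sum_{i=0}^ru_i>\sum_{i=0}^r\rho_i$.
\end{lemma}

\begin{proof}
Let $\mathcal G_l$ consist of the monomials $x_0^ix_F$ with $i\le l$ and $F\in\cI_{q-i}(\rho_i)$. By (C1) it is an initial segment. Its divisors of degree $q-1$ are the $x_0^ix_F$ with $i\le\min\{l,q-1\}$ and $F\in\cI_{q-i-1}(\rho_{i+1})$. Hence $\mu_l(\rho_0+\cdots+\rho_l)=\rho_1+\cdots+\rho_{l+1}$. The case $l=1$ is the first assertion.

We show by induction on $l\le r$ that $\mu_l(u_0+\cdots+u_l)\le\sum_{i\le l}\partial_{q-i}(u_i)$. This is clear for $l=1$. For $l\ge2$, take the first $u_0+\cdots+u_{l-1}$ monomials with exponent bound $l-1$. By the hypotheses, they include $\mathcal G_{l-1}$. Adjoin $x_0^lx_F$ for $F\in\cI_{q-l}(u_l)$. Each $x_0^{l-1}x_F$ is already a divisor, so at most $\partial_{q-l}(u_l)$ divisors are added. The Clements--Lindstr\"om theorem completes the step, and $l=r$ gives the inequality.

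Finally, if $(\rho_i)=(R_i)$ and $d\ge1$, the monomial following $\mathcal G_r$ is $x_0^ix_F$ with $i=\min\{d,r\}\ge1$. Its divisor $x_0^{i-1}x_F$ is new, which gives strictness.
\end{proof}

\section{Comparing profiles}\label{sec:profiles}

The face numbers of our complex need not dominate those of the max-lex family term by term. We compare their tail sums instead, and show that this comparison survives taking shadows.

A \emph{profile} is a finitely supported sequence $f=(f_0,f_1,\ldots)$ of nonnegative integers with $f_0\le1$ and $\partial_j(f_j)\le f_{j-1}$ for $j\ge1$. Put
\[
 (\partial f)_j=\partial_{j+1}(f_{j+1}),\qquad \tau_s(f)=\sum_{j\ge s}f_j .
\]
The sequence $\partial f$ is again a profile. We use $\tau_s$ for other sequences as well.

\begin{definition}
Let $m\ge q=t+1\ge1$ and $0\le R\le\binom mq$. The \emph{model profile} with parameters $(m,t,R)$ is
\[
 g_j=\binom mj+R_{q+1-j}\quad(0\le j\le t),\qquad g_q=R_0+R_1,\qquad g_j=0\quad(j>q).
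\]
If $R<\binom mq$ has run $d\ge2$, the \emph{augmented profile} $g^+$ is given by the same formulas with $R_i^+$ in place of $R_i$.
\end{definition}

By \eqref{eq:cone} and Lemma~\ref{lem:CL}, $(\partial g)_t=R_1+R_2$ and $(\partial g)_j=g_j$ for $j<t$. So for $t\ge1$, $\partial g$ is the model profile with parameters $(m,t-1,R_1)$. Also
\begin{equation}\label{eq:tails}
 \tau_s(g)=\sum_{j=s}^t\binom mj+\sum_{i=0}^{q+1-s}R_i\quad(s\le q),
 \qquad
 \tau_s(g)-\tau_s(\partial g)=\binom mt+R\quad(s\le t).
\end{equation}
The corresponding identities hold for $g^+$.

\begin{lemma}[Tail comparison]\label{lem:compare}
Let $g$ be a model or augmented profile, let $f$ be a profile, and let $s\ge1$. If $\tau_j(f)\ge\tau_j(g)$ for all $j\ge s$, then
\[
 \tau_{s-1}(\partial f)\ge\tau_{s-1}(\partial g).
\]
For a model profile, the inequality is strict in each of the following cases:
\begin{enumerate}
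\item[(a)] $R$ has positive run, $s\le q$, and $\tau_j(f)>\tau_j(g)$ for $s\le j\le q$;
\item[(b)] $g_j=\binom{m+1}j$ for all $j\le t$, $s\le q+1$, and $f_{q+1}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on $s$. For $s>q$ the right side is zero and the assertions are clear. If $s\le t$ and $f_s\ge g_s$, add $\partial_s(f_s)\ge\partial_s(g_s)$ to the conclusion for $s+1$. We may therefore assume that $s=q$, or that $s\le t$ and $f_s<g_s$.

In the latter case $f_j<g_j$ for $s\le j\le t$, since $\partial_j(g_j)=g_{j-1}$ there. Also $f_j<\binom{m-t+j}j$ for $j\ge q$, since otherwise $f_t\ge\binom{m+1}t\ge g_t$.

We now alter the entries $f_j$ with $j\ge s$, keeping their sum fixed and never increasing $\sum_{j\ge s}\partial_j(f_j)$. While some $i$ with $s\le i\le t$ has $f_i<\binom mi$, move units to level $i$ from the highest nonempty level $j\ge q$. Stop when $f_i=\binom mi$ or $f_j=0$. Lemma~\ref{lem:transfer}(ii) applies with $r=m-i\ge m-t$. Enough units are available because $\tau_s(f)\ge\tau_s(g)$. Afterwards use Lemma~\ref{lem:transfer}(i) to move everything above level $q$ to level $q$.

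Let $u_0$ be the final entry at level $q$, put $u_1=0$, and write the final entry at level $i\le t$ as $\binom mi+u_{q+1-i}$. These numbers satisfy the hypotheses of Lemma~\ref{lem:CL} with $r=q+1-s$. That lemma and \eqref{eq:cone} give the inequality, and give strictness in case (a).

In case (b), fill each level $i$ with $s\le i\le t$ up to $\binom{m+1}i=g_i$ instead, using $r=m+1-i$. At some step the positive entry at level $q+1$ is moved entirely to a nonempty level. That step is strict by Lemma~\ref{lem:transfer}(i).
\end{proof}

\section{Keys and separators}\label{sec:keys}

Here we attach a simplicial complex to an antichain, with one face for each union. Linear algebra then bounds from below the number of its large facets.

\subsection{The key complex}

Let $\cA$ be a nonempty antichain with $\bigcup\cA=V=[v]$. For $T\subseteq V$, let $\cA(T)$ consist of the generators disjoint from $T$. When $\cA(T)$ is nonempty, let $V_T$ be its union. The generators contained in $V_T$ are exactly those of $\cA(T)$, and each union $W$ equals $V_{V\setminus W}$.

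Give the point $x$ the weight $2^{v+1}+2^x$. Distinct sets have distinct weights, and a set with fewer points is lighter. The \emph{key} of a union $W$ is the lightest $T$ with $V_T=W$. Let $\Delta$ be the family of keys, let $f_j$ be the number of keys of size $j$, and let $B_A$ be the key of a generator $A$.

\begin{lemma}\label{lem:keys}
The family $\Delta$ is closed under taking subsets, so $f$ is a profile. Moreover:
\begin{enumerate}
\item[(i)] $\cA(B_A)=\{A\}$, and $B_A$ is a facet, that is, a maximal member of $\Delta$;
\item[(ii)] at least $(\partial^pf)_j$ unions of height at least $p$ have keys of size $j$;
\item[(iii)] a union with a key of size $j$ has at least $j$ covers.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\subsetneq T\in\Delta$, and let $F'$ be the key of $V_F$. Then $\cA(F'\cup(T\setminus F))=\cA(T)$. If $F'\ne F$, the set $F'\cup(T\setminus F)$ is lighter than $T$, which is impossible. So $F$ is a key, and $V_F\supsetneq V_T$.

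Generators are minimal unions, which gives (i). Deleting $p$ points from a key gives the key of a union of height at least $p$, so (ii) follows from the Kruskal--Katona theorem. For (iii), form $T$ by choosing a point of $W'\setminus W$ for each cover $W'$ of $W$. If a generator $A$ is not contained in $W$, then $W\cup A$ contains a cover, so $A$ meets $T$. Thus $V_T=W$.
\end{proof}

\subsection{Large keys}

Let vectors $p_A\in\mathbb F^{k+1}\setminus\{0\}$ and linear forms $\ell_x$ be given, and put $\ell_T=\prod_{x\in T}\ell_x$. A \emph{separator} of $p_A$ is a form that is nonzero at $p_A$ and vanishes at every $p_{A'}$ with $A'\ne A$. We call these data a \emph{realization} if $\ell_{B_A}$ is a separator of $p_A$ for every $A$. By Lemma~\ref{lem:keys}(i), every $k$-linear antichain has a realization.

Extend the field and choose coordinates so that every $p_A$, after scaling, has first coordinate $1$. Forms of degree $j$ then correspond to polynomials of degree at most $j$ on $N=|\cA|$ distinct points of $\mathbb F^k$. Let $H(j)$ be the dimension of the resulting space of functions, and put $h_j=H(j)-H(j-1)$, with $H(-1)=0$. The sequence $h$ is the Hilbert function of the associated graded ring, a quotient of the polynomial ring in $k$ variables. Hence
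\[
 h_0=1,\qquad 0\le h_j\le c_j:=\binom{k-1+j}j,\qquad \sum_jh_j=N .
\]
The next argument, deleting points that have separators of small degree, is standard in the study of the Cayley--Bacharach property; see \cite{GKR}.

\begin{lemma}\label{lem:hilbert}
For every realization and every $s\ge0$,
\[
 \tau_s(f)-\tau_s(\partial f)\ \ge\ \bigl|\{A\in\cA:|B_A|\ge s\}\bigr|\ \ge\ \tau_s(h)+\partial_s(h_s).
\]
\end{lemma}

\begin{proof}
By Kruskal--Katona, the left side is at least the number of facets of size at least $s$. This gives the first inequality. The second is clear for $s=0$, so let $s\ge1$.

Delete the points $p_A$ with $|B_A|<s$, say $a$ in number. Their indicator functions are polynomials of degree at most $s-1$. So the deletion lowers $H(j)$ by exactly $a$ for each $j\ge s-1$, and the sequence $h'$ of the remaining points has $h'_j=h_j$ for $j\ge s$. Let $h_s=\sum_i\binom{a_i}i$ be the $s$-binomial decomposition. Macaulay's theorem \cite{Macaulay} gives $h'_{s-l}\ge\sum_i\binom{a_i-l}{i-l}$ for $1\le l\le s$. Summing over $l$, we obtain
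\[
 \sum_{j<s}h'_j\ge\sum_i\binom{a_i}{i-1}=\partial_s(h_s).
\]
The number of remaining points is $\sum_jh'_j$, which finishes the proof.
\end{proof}

\section{The lower bound}\label{sec:bound}

We first identify the max-lex count with a model profile. A downward induction then combines Lemmas~\ref{lem:compare} and~\ref{lem:hilbert}. Unless stated otherwise, $k\ge2$ from now on, and we write
\begin{equation}\label{eq:param}
 N=\binom mk+R,\qquad t=m-k\ge0,\qquad q=t+1,\qquad 0\le R<\binom mq=c_q .
\end{equation}
Let $g=g^N$ be the model profile with parameters $(m,t,R)$.

\subsection{The max-lex profile}

We use the description in the proof of \cite[Lemma~3.1]{Jafari}. Taking complements in $[m+1]$ and reversing the labels of $[m]$ sends $\cF_k(N)$ to
\begin{equation}\label{eq:complement}
 \mathcal C(R)=\left\{T\cup\{m+1\}:T\in\binom{[m]}t\right\}\cup\cI_q(R).
\end{equation}
It follows that the run $d$ of $R$ equals $d_k(N)$. The unions of $\cF_k(N)$ are the subsets of $[m]$ of size at least $k$, and the subsets of $[m+1]$ containing a generator through $m+1$. Of those of size $k+i$, exactly $\binom m{t-i}$ are of the first kind and $R_i$ are of the second. All of them have height $i$.

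\begin{lemma}\label{lem:model}
We have $E_{p,s}(\cF_k(N))=\tau_s(\partial^pg)$. In particular, $U_k(N,k+p)=\tau_0(\partial^pg)$.
\end{lemma}

\begin{proof}
A union of size $k+i$ containing $m+1$ has $q-i$ covers. A union $W\subseteq[m]$ of that size has $q-i$ covers if $W\cup\{m+1\}$ is a union, which happens $R_{i+1}$ times, and has $t-i$ covers otherwise. So the number of unions of height at least $p$ with exactly $j$ covers is $R_p+R_{p+1}$ for $j=q-p$, is $\binom mj+R_{q+1-j}$ for $j<q-p$, and is zero for $j>q-p$. This is $(\partial^pg)_j$.
\end{proof}

The parameters $(m,t,\binom mq)$ and $(m+1,t+1,0)$ give the same profile. Hence $g^N$ is termwise nondecreasing in $N$, and (C2) and \eqref{eq:tails} give
\begin{equation}\label{eq:step}
\begin{aligned}
 \tau_s(g^{N+1})-\tau_s(g^N)&=\sum_{i=0}^{q+1-s}\binom di&&(s\le q),\\
 \tau_s(\partial g^{N+1})-\tau_s(\partial g^N)&=\sum_{i=1}^{q+1-s}\binom di&&(s\le t).
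\end{aligned}
\end{equation}

\subsection{Proof of the bound}

Fix an antichain $\cA$ with $N$ members and a realization. Put
\[
 N_s=\binom{k+s-1}k+\tau_s(h).
\]
Then $N_0=N$ and $N_{s+1}=N_s+(c_s-h_s)\ge N_s$. Thus a deficit of $h$ in low degree will be compared with a larger model in high degree.

\begin{proposition}\label{prop:main}
For every $s\ge0$ we have $\tau_s(f)\ge\tau_s(g^{N_s})\ge\tau_s(g)$. For $s\le t$ we also have
\begin{equation}\label{eq:surplus}
 \tau_s(f)-\tau_s(g)\ge\min\left\{\tau_s(\partial f)-\tau_s(\partial g),\ \sum_{i=2}^{q+1-s}\binom di\right\}.
\end{equation}
\end{proposition}

\begin{proof}
We prove the first assertion by downward induction on $s$. For large $s$, $N_s=\binom{k+s-1}k$ and $\tau_s(g^{N_s})=0$. Suppose it holds above $s$. Then $\tau_j(f)\ge\tau_j(g^{N_{s+1}})$ for all $j>s$, so Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:ih}
 \tau_s(\partial f)\ge\tau_s(\partial g^{N_{s+1}}).
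\end{equation}

\emph{Case $\tau_s(h)<c_s$.} Here $s\ge1$. Put $a=\tau_s(h)$ and $b=\tau_{s+1}(h)$. The top levels of the two models give
\[
 \tau_s(g^{N_s})=a+\partial_s(a),\qquad
 \tau_s(\partial g^{N_{s+1}})=\partial_{s+1}(b)+\partial_s(\partial_{s+1}(b)).
\]
Since $a=h_s+b$, Lemma~\ref{lem:hilbert}, \eqref{eq:ih}, and Lemma~\ref{lem:transfer}(i) yield
\begin{equation}\label{eq:top}
 \tau_s(f)\ge\tau_s(g^{N_s})+\partial_s(\partial_{s+1}(b)).
\end{equation}

\emph{Case $\tau_s(h)\ge c_s$.} Let $t',q',R',d'$ be the parameters of $N_s$, so that $t'\ge s$, and put $e=c_s-h_s$. We have $\tau_s(h)+\partial_s(c_s)=N_s$. Lemma~\ref{lem:hilbert} and \eqref{eq:tails} therefore give
\begin{equation}\label{eq:balance}
 \tau_s(f)-\tau_s(g^{N_s})\ge\tau_s(\partial f)-\tau_s(\partial g^{N_s})-\bigl(\partial_s(c_s)-\partial_s(h_s)\bigr).
\end{equation}
If $e=0$, this is nonnegative by \eqref{eq:ih}. Suppose $e>0$, so that $s\ge1$. By \eqref{eq:ih} and \eqref{eq:step},
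\[
 \tau_s(\partial f)-\tau_s(\partial g^{N_s})\ge G+\sum_{i=2}^{q'+1-s}\binom{d'}i,
 \qquad\text{where } G=\sum_{l=0}^{e-1}d_k(N_s+l).
\]
We claim that $\partial_s(h_s)+G\ge\partial_s(c_s)$. If $R'+e\le c_{q'}$, then $G=\partial_{q'}(R'+e)-\partial_{q'}(R')$ by (C2), and the claim is Lemma~\ref{lem:transfer}(ii) with $r=k-1$. Otherwise put $y=R'+e-c_{q'}$. Then $y<e\le c_{q'+1}$, so $G=\partial_{q'}(c_{q'})-\partial_{q'}(R')+\partial_{q'+1}(y)$. The two parts of that lemma give
\[
 \partial_s(h_s)+\partial_{q'+1}(y)+\partial_{q'}(c_{q'})
 \ge\partial_s(h_s+y)+\partial_{q'}(c_{q'})
 \ge\partial_s(c_s)+\partial_{q'}(R'),
\]
which is again the claim. Thus, when $e>0$,
\begin{equation}\label{eq:gain}
 \tau_s(f)-\tau_s(g^{N_s})\ge\sum_{i=2}^{q'+1-s}\binom{d'}i .
\end{equation}
This completes the induction.

Now let $s\le t$. If $N_s>N$, then \eqref{eq:surplus} follows from the first line of \eqref{eq:step}. If $N_s=N$, it follows from \eqref{eq:balance} when $e=0$, and from \eqref{eq:gain} when $e>0$.
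\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The case $N=1$ is trivial. If $k=1$, each point lies in one generator or in all of them. Each generator then has a point of its own, and $\cl{\cA}$ is isomorphic as a poset to $\cl{\cF_1(N)}$. Let $k\ge2$. For $p>q$ the max-lex count is zero. For $p\le q$, Proposition~\ref{prop:main} and $p$ applications of Lemma~\ref{lem:compare} give $\tau_s(\partial^pf)\ge\tau_s(\partial^pg)$. By Lemmas~\ref{lem:keys} and~\ref{lem:model},
\[
 E_{p,s}(\cA)\ge\tau_s(\partial^pf)\ge\tau_s(\partial^pg)=E_{p,s}(\cF_k(N)).\qedhere
\]
\end{proof}

\subsection{A surplus at the top}

Call $\cA$ \emph{tight} if $\tau_q(f)=g_q$. When $d\ge2$, a failure of tightness persists through the whole induction.

\begin{lemma}\label{lem:nontight}
Suppose that $d\ge2$ and $\cA$ is not tight. Then $\tau_0(\partial^pf)>\tau_0(\partial^pg)$ for $0\le p\le d$. If $d\ge3$, then $\tau_0(f)\ge\tau_0(g)+2^{d-1}$.
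\end{lemma}

\begin{proof}
We have $\tau_q(f)>\tau_q(g)$. If $s\le t$ and $\tau_j(f)>\tau_j(g)$ for $s<j\le q$, then both terms of the minimum in \eqref{eq:surplus} are positive, the first by Lemma~\ref{lem:compare}(a). So $\tau_s(f)>\tau_s(g)$ for all $s\le q$. Since $R_i$ has positive run for $i<d$, repeated use of Lemma~\ref{lem:compare}(a) gives $\tau_s(\partial^pf)>\tau_s(\partial^pg)$ for $p\le d$ and $s\le q-p$.

For $d\ge3$ we show $\tau_s(f)\ge\tau_s(g^+)$ by downward induction. This holds for $s\ge q$, as $g_q^+=g_q+1$. For $s\le t$, put
\[
 L=\sum_{i=1}^{q+1-s}\binom{d-1}{i-1}=\tau_s(g^+)-\tau_s(g)=\tau_s(\partial g^+)-\tau_s(\partial g).
\]
The first term of the minimum in \eqref{eq:surplus} is at least $L$, by Lemma~\ref{lem:compare} for $g^+$. By Pascal's identity, the second is at least $L-1+\binom{d-1}2\ge L$. At $s=0$ we have $L=2^{d-1}$.
\end{proof}

\section{Tight families}\label{sec:tight}

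Throughout this section, $\cA$ is a tight family of $N$ $k$-sets and $d\ge2$, so that $t\ge1$. We show that many complete subfamilies must lie in one set of $m$ points, and that this determines $\cA$. We then give a way to find such subfamilies by interpolation.

Consider any realization. Tightness, Proposition~\ref{prop:main}, and \eqref{eq:step} force $N_q=N$. Thus $h_j=c_j$ for $j\le t$, which says that
\begin{equation}\label{eq:poised}
 \text{no nonzero form of degree $t$ vanishes at all the vectors }p_A .
\end{equation}
Also $\tau_q(h)=R$, and \eqref{eq:top} at $s=q$ gives $h_q=R$. By Lemma~\ref{lem:hilbert} at $s=q$, we have $f_{q+1}=0$, and all $R+R_1$ keys of size $q$ are keys of generators. Finally, $\tau_t(f)\ge\tau_t(g)$ gives $f_t\ge g_t$. Taking shadows,
\begin{equation}\label{eq:termwise}
 f_j\ge g_j\qquad\text{for all }j .
\end{equation}

\begin{lemma}\label{lem:interp}
If $F\subseteq V$ has $j\le t$ points, then $|\cA(F)|\ge\binom{m-j}k$. If $|T|=t$ and $\cA(T)=\{A\}$, then $T=B_A$.
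\end{lemma}

\begin{proof}
Use the realization \eqref{eq:standard}. If the first assertion failed, a nonzero form of degree $t-j$ would vanish at every $p_A$ with $A\in\cA(F)$. Its product with $\ell_F$ would contradict \eqref{eq:poised}. In particular, every generator has a key of size at least $t$. In the second assertion, therefore, $\ell_T$ and $\ell_{B_A}$ are both separators of $p_A$ of degree $t$. By \eqref{eq:poised} they are proportional. No two of the forms $\ell_x$ are proportional, so $T=B_A$.
\end{proof}

Call a generator, and its key, \emph{short} if the key has size $t$ and \emph{long} if it has size $q$. Put
\[
 b_j=\binom mj-R_{q-j}.
\]
There are exactly $N-R-R_1=b_t$ short generators.

If $R=0$, all $\binom{k+t}k$ generators are short. Bollob\'as's theorem \cite{Bollobas} states that a system of pairs with $|A_i|=k$, $|B_i|=t$, and $A_i\cap B_j=\varnothing$ exactly when $i=j$ has at most $\binom{k+t}k$ members, and that in the case of equality the $A_i$ are the $k$-subsets of one $(k+t)$-set. So \emph{a tight family with $R=0$ is isomorphic to $\cF_k(N)$}. For the rest of the section assume $R\ge1$. Then $d\le t$ and $g_1=m+1$.

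\subsection{A common frame}

The \emph{frame} of a short generator $A$ is the $m$-set $A\cup B_A$. A \emph{block} is a set of at least $k$ points all of whose $k$-subsets are short generators with the same frame.

\begin{lemma}\label{lem:frame}
Let $2\le i\le d$, and suppose there are at least $b_{q-i}$ blocks of size $k+i-1$. Then there are exactly $b_{q-i}$. If, in addition, the keys of all generators lie in a set $Y$ of $m+1$ points, then $\cA$ is isomorphic to $\cF_k(N)$.
\end{lemma}

\begin{proof}
\emph{Counting blocks.} Let $q-d\le j<t$. By \eqref{eq:dual}, $b_j=\kappa_{m-j-1}(b_{j+1})$. Since $R<\binom mq$, (C2) gives $b_{j+1}\ge1$. By (C3), $R_{q-j-1}$ is a $(j+1)$-jump, so \eqref{eq:dual} also gives $\kappa_{m-j-1}(b_{j+1}-1)<b_j$. Hence
\begin{equation}\label{eq:blocks}
 \partial_{m-j}(b_j)=b_{j+1}<\partial_{m-j}(b_j+1).
\end{equation}

Take $j=q-i$, so that the given blocks have size $m-j$. Blocks with different frames have disjoint shadows. Suppose there were more than $b_j$ of these blocks, or two with different frames. By \eqref{eq:blocks} and the strict form of Lemma~\ref{lem:transfer}(i), their shadow would have more than $b_{j+1}$ members. Continuing with \eqref{eq:blocks} down to size $k$ would produce more than $b_t$ short generators. So there are exactly $b_j$ blocks, with a common frame $S$.

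By \eqref{eq:blocks} again, these blocks contain all $b_t$ short generators. Every short key is therefore the complement in $S$ of its generator. A block of size $k+i-1$ has a $k$-subset avoiding any given point, so the short keys cover $S$. Under the additional hypothesis, $Y=S\cup\{z\}$ for some $z$.

\emph{The long keys.} Let $\mathcal P$ consist of the $R_1$ $t$-subsets of $S$ that are not short keys. Let $\mathcal R$ consist of the $q$-subsets of $S$ whose $t$-subsets all lie in $\mathcal P$. As $R$ is a $q$-jump, $|\mathcal R|\le R$. A long key contains no short key, so it either belongs to $\mathcal R$ or equals $T\cup\{z\}$ with $T\in\mathcal P$. There are $R+R_1$ long keys. Hence $|\mathcal R|=R$, and all these sets are long keys. By the theorem of F\"uredi--Griggs and M\"ors, $\mathcal R$ is isomorphic to $\cI_q(R)$.

\emph{The generators.} A generator $A$ is disjoint from the key of no other generator. Suppose $z\notin A$. For each $t$-subset $T$ of $S\setminus A$, either $T$ or $T\cup\{z\}$ is the key of a generator. So $|S\setminus A|=t$, and $A\subseteq S$. Suppose instead $z\in A$. Then $A$ is long, so $S\setminus A$ contains no short key, and all its $q$-subsets lie in $\mathcal R$. There can be only one such subset. Thus $A=\{z\}\cup(S\setminus B)$ with $B\in\mathcal R$. These two forms allow only $N$ sets, so all occur. Comparison with \eqref{eq:complement} finishes the proof.
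\end{proof}

\subsection{Finding blocks}

\begin{lemma}\label{lem:rigid}
If $f_t=g_t$ and the keys of all generators lie in a set $Y$ of $m+1$ points, then $\cA$ is isomorphic to $\cF_k(N)$.
\end{lemma}

\begin{proof}
At least $\binom{m+1}t-g_t=b_{t-1}$ of the $t$-subsets of $Y$ are not keys. Fix such a subset $T$. By Lemma~\ref{lem:frame} with $i=2$, it suffices to show that $Y\setminus T$ is a block.

We have $|Y\setminus A|\ge q$ for each generator $A$. Choose a $q$-set $C_A$ with $B_A\subseteq C_A\subseteq Y\setminus A$, not containing $T$ if this is possible. In the notation of \eqref{eq:standard}, for $F\subseteq Y$ and a $q$-set $C\subseteq Y$,
\begin{equation}\label{eq:eval}
 \ell_F(p_{Y\setminus C})\ne0\quad\Longleftrightarrow\quad F\subseteq C .
\end{equation}
So the vectors $p_{Y\setminus C_A}$ form another realization of $\cA$, and \eqref{eq:poised} applies to them.

Suppose $T\subseteq C_A$. Since $T$ is not a key, $T\not\subseteq B_A$, so $A$ is short. Every possible choice of $C_A$ contained $T$, which forces $Y\setminus A=B_A\cup T=C_A$. Hence, for some $y\in Y\setminus T$ and $z_y\in T$,
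\[
 A=Y\setminus(T\cup\{y\}),\qquad B_A=(T\setminus\{z_y\})\cup\{y\}.
\]
Let $Z$ be the set of points $y$ that arise in this way. The form $\ell_T$ vanishes at the new vectors of all other generators. Therefore \eqref{eq:poised} gives an identity of forms
\[
 \ell_T=\sum_{y\in Z}\lambda_y\,\ell_{(T\setminus\{z_y\})\cup\{y\}},\qquad\lambda_y\ne0 .
\]

We evaluate it using \eqref{eq:eval}. For $y\in Y\setminus T$ and $C=T\cup\{y\}$, the left side is nonzero, and only the term indexed by $y$ can be nonzero. So $Z=Y\setminus T$. For distinct $y,y'\in Z$, take $C=(T\setminus\{z_y\})\cup\{y,y'\}$. The left side vanishes, while the term indexed by $y$ does not. Only the term indexed by $y'$ can cancel it, so $z_{y'}=z_y$. Thus all $k$-subsets of $Y\setminus T$ are short generators with the same frame $Y\setminus\{z_y\}$.
\end{proof}

\section{Uniqueness and stability}\label{sec:final}

We now prove Theorems~\ref{thm:unique} and~\ref{thm:gap}. The inequality in Theorem~\ref{thm:unique} is part of Theorem~\ref{thm:linear}. We treat condition (i), then the two exceptional values, and then the converse. Keep the notation \eqref{eq:param}; since $N>k$, we have $t\ge1$. Put $p=n-k$, and call a union \emph{large} if it has at least $n$ points. By Lemma~\ref{lem:keys}, at least $(\partial^pf)_j$ large unions have keys of size $j$.

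\subsection{The main case}

Let $d\ge\max\{p,2\}$, and let $\cA$ be a minimizer. By Lemma~\ref{lem:nontight} it is tight, so we may assume $R\ge1$.

If $p=1$, then $\tau_0(f)=|\cl{\cA}|=\tau_0(g)$, and \eqref{eq:termwise} gives $f=g$. The complex $\Delta$ has $f_1=m+1$ vertices, and Lemma~\ref{lem:rigid} applies.

Let $p\ge2$, and put $r=q-p$. Since $p\le d\le t$, we have $r\ge1$. By \eqref{eq:termwise} and minimality, exactly $(\partial^pg)_j$ large unions have keys of size $j$. By Lemma~\ref{lem:interp}, a key $F$ of size $j<r$ has $|V_F|\ge m-j\ge n$. Hence $f_j=g_j$ for $j<r$.

The number of keys $F$ of size $r$ for which $V_F$ is not large is
\[
 f_r-R_p-R_{p+1}=b_r+(f_r-g_r)\ge b_r .
\]
For each of them, Lemma~\ref{lem:interp} gives $|\cA(F)|\ge\binom{n-1}k$. So $V_F$ has $n-1$ points, and all its $k$-subsets are generators. Each such generator $A$ is the only one avoiding the $t$-set $F\cup(V_F\setminus A)$, which is therefore its key. Thus $V_F$ is a block with frame $F\cup V_F$. The first part of Lemma~\ref{lem:frame}, with $i=p$, gives $f_r=g_r$. Hence $f_1=g_1=m+1$, and the second part shows that $\cA$ is isomorphic to $\cF_k(N)$.

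\subsection{The two exceptional values}

In cases (ii) and (iii), $M=m+1=k+q$. We have $\kappa_{k-1}(1)=\kappa_k(1)=0$ and $\kappa_{k-1}(k)=1$. So \eqref{eq:dual} gives $g_j=\binom Mj$ for $j\le t$. It also gives $g_q=\binom Mq-1$ in case (ii), and $g_q=\binom Mq-k-1$ in case (iii). Let $\cA$ be a minimizer.

\emph{Case \textup{(ii)}.} Here $\partial g$ is the model profile with parameters $(M,t,0)$. If $f_{q+1}>0$, Lemma~\ref{lem:compare}(b) gives $\tau_j(\partial f)>\tau_j(\partial g)$ for all $j\le q$. The number $0$ has positive run at every positive level. So $p-1\le t$ applications of Lemma~\ref{lem:compare}(a) give $\tau_0(\partial^pf)>U_k(N,n)$, a contradiction. Thus $f_{q+1}=0$ and $f_q\ge g_q$. Since $\partial_q(g_q)=g_t$, we have $f_j\ge g_j$ for all $j$.

In the realization \eqref{eq:standard}, every $p_A$ now has a separator of degree $q$. The forms of degree $q$ vanishing at all the $p_A$ therefore form a space of dimension $\binom Mk-N=1$. Multiplying by $\ell_F$ as in Lemma~\ref{lem:interp}, we find
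\[
 |\cA(F)|\ge\binom{M-|F|}k-1\qquad(|F|\le t).
\]
It follows that every generator has a key of size $q$, and that $|V_{\{x\}}|\ge M-1$ for every $x\in V$.

If $n<M$, all unions with keys of size one are large, so $f_1=(\partial^pg)_1=M$. The keys of the generators are then all but one of the $q$-subsets of the vertex set $Y$ of $\Delta$. If $|Y\setminus A|>q$, the generator $A$ would avoid at least $q\ge2$ of these keys. Hence all generators lie in $Y$.

If $n=M$, the only large union is $V$. Thus $|V_{\{x\}}|=M-1$ for every $x$, and each point lies in at least $N-\binom{M-1}k=c-1$ generators, where $c=\binom{M-1}{k-1}\ge M-1$. Suppose $|V|>M$. Counting incidences gives $(M+1)(c-1)\le kN=Mc-k$, that is, $c\le M+1-k$. So $k=2$ and equality holds throughout. Then $\cA$ is an $(M-2)$-regular graph on $M+1$ vertices containing $K_{M-1}$. The two other vertices can be adjacent only to each other, whereas $M-2\ge2$. Hence $|V|=M$.

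In either event $\cA$ consists of all but one of the $k$-subsets of an $M$-set.

\emph{Case \textup{(iii)}.} Lemma~\ref{lem:compare}(b) gives $f_{q+1}=0$. Since $\tau_0(f)=\tau_0(g)$ and $\tau_2(f)\ge\tau_2(g)$, we have $f_1\le M$. Let $Y$ be an $M$-set containing all keys. Exactly $k+1$ subsets of $Y$ of size at most $q$ are not keys. They all have size $q$, because a smaller set has at least $k+1$ supersets of size $q$.

Thus $f_q=N-1$, so some generator $A_0$ has a smaller key $B_0$. Being a facet, $B_0$ has size $t$, and the $k+1$ missing $q$-sets are exactly its supersets. The facets are now $B_0$ and the $N-1$ $q$-subsets of $Y$ not containing it, so all of these are keys of generators. Suppose $|Y\setminus A|>q$. If $A\ne A_0$, then $Y\setminus A$ does not contain $B_0$, so it contains two such keys. If $A=A_0$, it contains a $q$-set that omits a point of $B_0$. Both are impossible, so all generators lie in $Y$.

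The $(k+1)$-set $Y\setminus B_0$ contains only one generator. Its other $k$ subsets of size $k$ are therefore the $k$ sets missing from $\cA$. This determines $\cA$ up to isomorphism.

\subsection{Other minimizers}

Put $\eta=\binom{m+1}k-N$. The first construction follows the examples of F\"uredi and Griggs \cite{FG}.

\begin{lemma}\label{lem:delete}
If $t\ge1$ and $\eta\ge2$, some $N$-member subfamily of $\cF_k(N+1)$ is not isomorphic to $\cF_k(N)$.
\end{lemma}

\begin{proof}
The $\eta$ $k$-subsets of $[m+1]$ missing from $\cF_k(N)$ have exactly $\max\{1,k+1-\eta\}$ points in common. Likewise, those missing from $\cF_k(N+1)$ have a common intersection $I$ of size $\max\{1,k+2-\eta\}$, and $m+1\in I$. Delete from $\cF_k(N+1)$ a $k$-subset of $[m]$, chosen to avoid a point of $I\cap[m]$ if there is one. The missing sets now have at most $\max\{0,k-\eta\}$ points in common.
\end{proof}

\begin{proof}[Completion of Theorem~\ref{thm:unique}]
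Suppose that none of (i)--(iii) holds. If $R=0$, then $d=q>p$ and (i) holds. So $R\ge1$, $M=m+1$, and $\eta\ge2$. Either $d<p$, or $d=p=1$.

If $d<p$, then (C2) gives $U_k(N+1,n)=U_k(N,n)$. The family in Lemma~\ref{lem:delete} is then a second minimizer.

Let $d=p=1$. We work with complements, as in \eqref{eq:complement}. The $(R+1)$-th $q$-set is $\{1\}\cup B$, where $b=\min B\ge3$. Put $R'=R+b-1$. Passing from $\mathcal C(R)$ to $\mathcal C(R')$ adds the sets $\{i\}\cup B$ with $i<b$. By (C2), it adds exactly one large union, the complement of $B$. The members of $\mathcal C(R')$ containing $B$ are these $b-1$ sets and $B\cup\{m+1\}$. Delete all of them except $\{1\}\cup B$, and call the result $\mathcal C'$. It has $N$ members, and their complements no longer generate the complement of $B$. So these complements form a minimizer.

In $\mathcal C(R)$, all $q$-subsets of $[m+1]$ through the point $m+1$ are present. No point has this property in $\mathcal C'$. The absent sets $B\cup\{y\}$, with $y\notin B\cup\{1\}$, cover every point except $1$. The $(R'+1)$-th $q$-set is absent and contains $1$. It lies in $[m]$ unless $R'=\binom mq$, and that would give $b=k+1$ and $\eta=k$, which is case (iii). Hence the two minimizers are not isomorphic.
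\end{proof}

\subsection{The gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Since $d\ge2$, we have $t\ge1$. Also $\eta\ge2$, because the last $q$-subset of $[m]$ avoids $1$. By \eqref{eq:step}, $\cF_k(N+1)$ has $2^d$ more unions than $\cF_k(N)$. Deleting a generator removes at least one union, so Lemma~\ref{lem:delete} gives the upper bound.

Let $\cA$ not be isomorphic to $\cF_k(N)$. For $d=2$ the lower bound follows from Theorem~\ref{thm:unique}, so let $d\ge3$. If $\cA$ is not tight, Lemma~\ref{lem:nontight} applies. Suppose it is tight. Then $R\ge1$, $t\ge d$, and \eqref{eq:termwise} holds.

By \eqref{eq:cone} and (C3), $g_t=\binom mt+R_2$ is a $t$-jump. If $f_{t-1}=g_{t-1}$, it follows that $f_t=g_t$. By the theorem of F\"uredi--Griggs and M\"ors, the keys of size $t$ then form a copy of $\cI_t(g_t)$. So they lie in a set of $m+1$ points, and the long keys lie in the same set. This contradicts Lemma~\ref{lem:rigid}.

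Therefore $f_{t-1}\ge\binom m{t-1}+R_3+1$. The run of $R_3$ is $d-3$, so \eqref{eq:cone} and (C2) give $f_{t-1-i}\ge g_{t-1-i}+\binom{d-3}i$ for $0\le i\le d-3$. Summing and using \eqref{eq:termwise}, we obtain $\tau_0(f)\ge\tau_0(g)+2^{d-3}$.
\end{proof}

\begin{remark}
We have not found the exact value of the gap in Theorem~\ref{thm:gap}, nor listed all minimizers when uniqueness fails. Such a list would include the extremal families of the Kruskal--Katona theorem, which are studied in \cite{SV}. Indeed, $\cI_q(R)$ in \eqref{eq:complement} may be replaced by any family of $R$ $q$-subsets of $[m]$ whose iterated shadows all have minimum size.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ARS} R.~P. Anstee, L.~R\'onyai, and A.~Sali, \emph{Shattering news}, Graphs Combin. \textbf{18} (2002), 59--73.

\bibitem{Blokhuis} A.~Blokhuis, \emph{Solution of an extremal problem for sets using resultants of polynomials}, Combinatorica \textbf{10} (1990), 393--396.

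\bibitem{Bollobas} B.~Bollob\'as, \emph{On generalized graphs}, Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 447--452.

\bibitem{CL} G.~F. Clements and B.~Lindstr\"om, \emph{A generalization of a combinatorial theorem of Macaulay}, J. Combin. Theory \textbf{7} (1969), 230--238.

\bibitem{Engel} K.~Engel, \emph{Sperner theory}, Cambridge University Press, 1997.

\bibitem{FG} Z.~F\"uredi and J.~R. Griggs, \emph{Families of finite sets with minimum shadows}, Combinatorica \textbf{6} (1986), 355--363.

\bibitem{FT} Z.~F\"uredi and Zs.~Tuza, \emph{Hypergraphs without a large star}, Discrete Math. \textbf{55} (1985), 317--321.

\bibitem{GKR} A.~V. Geramita, M.~Kreuzer, and L.~Robbiano, \emph{Cayley--Bacharach schemes and their canonical modules}, Trans. Amer. Math. Soc. \textbf{339} (1993), 163--189.

\bibitem{Jafari} A.~Jafari, \emph{On union-closed families with prescribed number of $k$-sets}, arXiv:2609.11358, 2026.

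\bibitem{Katona} G.~O.~H. Katona, \emph{A theorem of finite sets}, Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, 1968, pp.~187--207.

\bibitem{Kruskal} J.~B. Kruskal, \emph{The number of simplices in a complex}, Mathematical Optimization Techniques, University of California Press, 1963, pp.~251--278.

\bibitem{LRS} U.~Leck, I.~T. Roberts, and J.~Simpson, \emph{Minimizing the weight of the union-closure of families of two-sets}, Australas. J. Combin. \textbf{52} (2012), 67--73.

\bibitem{Macaulay} F.~S. Macaulay, \emph{Some properties of enumeration in the theory of modular systems}, Proc. London Math. Soc. (2) \textbf{26} (1927), 531--555.

\bibitem{Mors} M.~M\"ors, \emph{A generalization of a theorem of Kruskal}, Graphs Combin. \textbf{1} (1985), 167--183.

\bibitem{Randjelovic} \v Z.~Ran{\dj}elovi\'c, \emph{Minimizing the number of unions}, Electron. J. Combin. \textbf{33} (2026), no.~1, Paper No.~P1.47.

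\bibitem{Roberts} I.~T. Roberts, \emph{Extremal problems and designs on finite sets}, Ph.D. thesis, Curtin University, 1999.

\bibitem{SV} O.~Serra and L.~Vena, \emph{On the extremal families for the Kruskal--Katona theorem}, arXiv:2305.10152, 2023.

\end{thebibliography}
\end{document}
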